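\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\Ad}{{\mathbf A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\To}{\longrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

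\begin{document}

\title[The Order of the Brauer--Manin Obstruction on Curves]%
      {Descent in Families of Curves \\
       and the Order of the Brauer--Manin Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a curve over a number field. If $C$ has no rational points,
then this is expected to be explained by finitely many Brauer classes.
We show that the orders of these classes cannot be bounded in terms of the
genus: for every $g \ge 2$ and every~$n$ there are curves of genus~$g$
over~$\Q$ that have a Brauer--Manin obstruction, but none coming from classes
of order dividing~$n$. The orders cannot be bounded even when a small
non-abelian descent succeeds. Over every number field, in every sufficiently
large genus and for every~$n$, we construct a hyperelliptic curve
on which an unramified Galois covering of degree~$6$ rules out rational
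points and the classes of order dividing~$n$ do not.
\end{abstract}
\maketitle

%======================================================================

\section{Introduction}

Let $C$ be a smooth projective geometrically integral curve of genus
$g \ge 2$ over a number field~$k$, and let $J$ be its Jacobian.
When $C$ has points everywhere locally, the usual way of proving that
$C(k)$ is empty is by descent. An \emph{$n$-covering} of~$C$ is an unramified
covering $D \to C$ which over~$\bar{k}$ is the pull-back of multiplication
by~$n$ on~$J$. Each rational point lifts to some $n$-covering, so $C(k)$
is empty if no $n$-covering is everywhere locally soluble. Stoll~\cite{St}
proved that this happens for some~$n$ exactly when the Brauer--Manin
set $C(\Ad_k)^{\Br}$ is empty. Following questions of Scharaschkin~\cite{Sch}
and Skorobogatov~\cite{Sk3}, he conjectured that it happens for every
curve without rational points; see also the heuristics of Poonen~\cite{Po1}.

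In practice very little descent is usually enough. The value $n=2$ accounts
for most of the curves without rational points in the experiments of
\cite{BS1} and~\cite{CS}, and Bhargava~\cite{Bh} proved that it suffices
for a proportion of hyperelliptic curves over~$\Q$ that tends to~$1$ with
the genus. In this paper we ask whether the level that is needed can be bounded
in advance.

Questions of this kind are surveyed in~\cite{Vi}. Creutz and Viray~\cite{CV}
show that on a torsor of period~$d$ under an abelian variety only $d$-primary
Brauer classes are needed, and that their orders are unbounded as one ranges
over all abelian varieties and number fields. This says nothing about a curve
with a rational divisor of degree~$1$, which embeds in its Jacobian.
Creutz, Viray and Voloch~\cite{CVV} found such a curve of genus~$3$ which
is obstructed by classes of order~$2$ and not by classes of odd order.
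Berg et al.~\cite{Be} construct conic bundles that need arbitrarily many
classes, and point to the corresponding question about their orders.

Write $B_n(C)$ for the group of $\alpha \in \Br(C)$ such that $n\alpha$ comes
from~$\Br(k)$. Our first result is that there is no bound in any fixed genus.

\begin{thm}\label{thm:A}
Let $g \ge 2$ and $n \ge 1$. There are infinitely many curves $C/\Q$ of
genus~$g$, each having a rational divisor of degree~$1$ and an everywhere
locally soluble $n$-covering, such that
\[
 C(\Ad_\Q)^{\Br} = \emptyset \qquad\text{and}\qquad
 C(\Ad_\Q)^{B_n(C)} \neq \emptyset .
\]
\end{thm}

In particular, the modulus needed in the Mordell--Weil sieve~\cite{BS2} is
unbounded already in genus~$2$. In that genus the curves are
explicit; see Theorem~\ref{thm:two}.

One can also descend along torsors under non-abelian finite groups. On surfaces
this is stronger than the Brauer--Manin obstruction \cite{Sk2}, \cite{Sk3}.
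On curves the conjecture above predicts that it is not, and one might hope to
prove this directly, by converting a given non-abelian obstruction into Brauer
classes whose orders depend only on the group, the genus and the field.
Our second result shows that this is impossible, even for the smallest
non-abelian group.

\begin{thm}\label{thm:B}
Let $k$ be a number field. There is an integer $g_0$ such that for all
$g \ge g_0$ and all $n \ge 1$ there is a hyperelliptic curve $C/k$ of
genus~$g$ with the following properties.
\begin{enumerate}
\item[(i)] There is a torsor over~$C$ under the symmetric group $\fS_3$,
 no twist of which is everywhere locally soluble. In particular
 $C(k) = \emptyset$.
\item[(ii)] $C$ has an everywhere locally soluble $n$-covering, and
 $C(\Ad_k)^{B_n(C)} \ne \emptyset$.
\end{enumerate}
\end{thm}

The curves depend on~$n$, so neither theorem contradicts the conjecture.
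We do not know whether the curves of Theorem~\ref{thm:B} have a Brauer--Manin
obstruction at all.

Both proofs follow the same plan. We take a family of curves carrying
a divisor class of degree~$1$, which becomes the class of a point on certain
special members. This class defines an $n$-covering of every member. At large
primes the covering is soluble by the Lang--Weil estimates, and at small primes it
is soluble if the member is close to a special one. This is an instance
of the fibration method~\cite{Sk1}, and is explained in
Sections \ref{S:fam} and~\ref{S:loc}. The main task is to find families
in which rational points can nevertheless be excluded.
For Theorem~\ref{thm:A} we use double covers of a fixed elliptic curve of
rank~$0$; covers of a curve with finitely many rational points were
used by Poonen~\cite{Po2} to produce counterexamples to the Hasse principle.
For Theorem~\ref{thm:B} we use curves $y^2=f(x)$, where $f$ has a fixed
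quartic factor which is the discriminant of a pencil of cubic forms.
A rational point would then give a cubic field that does not exist.

%======================================================================

\section{Coverings in Families} \label{S:fam}

Let $C/k$ be a smooth curve and $z$ a rational divisor of degree~$1$ on~$C$.
We embed $C$ in~$J$ by $P \mapsto [P-z]$, and let $D \to C$ be the pull-back
of multiplication by~$n$.

\begin{lem}\label{lem:Br}
If $D$ is everywhere locally soluble, then
$C(\Ad_k)^{B_n(C)} \ne \emptyset$.
\end{lem}

\begin{proof}
For each place~$v$ let $P_v \in C(k_v)$ be the image of a point of~$D(k_v)$.
As $C(k_v) \neq \emptyset$, every point of $J(k_v)$ is represented by a
$k_v$-rational divisor. Hence $P_v - z \sim n q_v$ for a $k_v$-rational
divisor $q_v$ of degree~$0$. Evaluation of Brauer classes extends to a bilinear
pairing with divisors, which is zero on principal divisors~\cite{Li}, and constant
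classes pair trivially with divisors of degree~$0$. For $\alpha \in B_n(C)$
we therefore have
\[ \alpha(P_v) = \alpha(z) + (n\alpha)(q_v) = \alpha(z)
   \qquad \text{in $\Br(k_v)$.} \]
Since $\alpha(z)$ lies in $\Br(k)$, its local invariants sum to zero.
\end{proof}

We need the same construction on singular curves.
Let $T$ be a $k$-variety. By a \emph{good family} over~$T$ we mean a flat
projective morphism $\cC \to T$ whose fibres are geometrically integral of
dimension~$1$ and arithmetic genus~$g$, together with a line bundle~$\cZ$
on~$\cC$ of degree~$1$ on the fibres.
Then $\cJ = \Pic^0_{\cC/T}$ is a smooth group scheme of finite type
with geometrically connected fibres \cite[\S 9.3]{BLR}. Let $\cC^0$ be the smooth
locus of $\cC \to T$. We map $\cC^0$ to~$\cJ$ by
$P \mapsto \OO(P) \otimes \cZ^{-1}$, and define $\cD \to \cC^0$ to be the
pull-back of $[n] : \cJ \to \cJ$. We write $C_t$, $Z_t$, $J_t$ and $D_t$ for
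the fibres at~$t$. When $C_t$ is smooth, $D_t$ is the covering of
Lemma~\ref{lem:Br}.

\begin{lem}\label{lem:irr}
The morphism $\cD \to T$ is smooth and has geometrically integral fibres.
\end{lem}

\begin{proof}
It is smooth because $[n]$ is \'etale in characteristic~$0$.
Let $t$ be a geometric point. Then $D_t \to C^0_t$ is a torsor under $J_t[n]$;
let $\Gamma \subset J_t[n]$ be its monodromy group. The map $C_t^0 \to J_t$
lifts through the isogeny $J_t/\Gamma \to J_t$ induced by~$[n]$. By addition,
so does the map $\Sym^g C_t^0 \to J_t$. But the latter is birational
\cite[\S 9.3]{BLR}, so the isogeny has degree~$1$. Thus $\Gamma = J_t[n]$
and $D_t$ is connected.
\end{proof}

Let $K$ be a field containing~$k$. We shall call $t \in T(K)$ \emph{special}
if $Z_t \cong \OO(P)$ for a smooth point $P \in C_t(K)$. In this case
$(P,0)$ is a $K$-point of~$D_t$, whatever the value of~$n$.

%======================================================================

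\section{Local Solubility of the Coverings} \label{S:loc}

Fix a good family over~$T$ and an integer~$n$. For a place~$v$ of~$k$ put
\[ T_v = \{ t \in T(k_v) : D_t(k_v) \ne \emptyset \}. \]
Let $S$ be a finite set of places containing the infinite ones, and let $\cT$
be a model of~$T$ of finite type over the ring $\OO_S$ of $S$-integers.
Recall that for a line bundle on a smooth real curve, the parity of its degree
on each connected component of the set of real points is well defined.

\begin{thm}\label{thm:loc}
The sets $T_v$ have the following properties.
\begin{enumerate}
\item[(a)] There is a finite set $S_n \supset S$ such that
 $\cT(\OO_v) \subset T_v$ for all $v \notin S_n$.
\item[(b)] Each $T_v$ is open, and contains all special points of $T(k_v)$.
\item[(c)] Suppose that $v$ is real, that $C_t$ is smooth, and that $Z_t$ has
 odd degree on exactly one connected component of $C_t(\R)$. Then $t \in T_v$.
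 This applies in particular when $C_t(\R)$ is connected.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Lemma~\ref{lem:irr}, after removing finitely many places $\cD \to T$
extends to a smooth morphism of finite type to~$\cT$ with geometrically integral
fibres. The Lang--Weil estimates~\cite{LW} are uniform in such a family. So if the
residue field at~$v$ is large enough, the fibre above the reduction of any
$t \in \cT(\OO_v)$ has a rational point, and this lifts by Hensel's Lemma.

(b) A smooth morphism is open on $k_v$-points. The second assertion was
noted above.

(c) Take $P$ on the component in question. Then $\OO(P) \otimes Z_t^{-1}$
has degree~$0$ and has even degree on every component. Such classes form the identity
component of $J_t(\R)$ \cite[\S 4]{GH}, which is a divisible group.
\end{proof}

%======================================================================

\section{Double Covers of an Elliptic Curve} \label{S:A}

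In this section $k=\Q$, and we prove Theorem~\ref{thm:A}. Let
\[ E : Y^2 = X^3 - 3, \]
with origin~$O$. This curve has conductor~$972$; we have $E(\Q)=\{O\}$ and
$L(E,1) \neq 0$ \cite{Cr}. By Kolyvagin's theorem~\cite{Ko}, its
Tate--Shafarevich group is finite. The following argument goes back to
Scharaschkin~\cite{Sch}.

\begin{lem}\label{lem:E}
Let $\pi : C \to E$ be a morphism from a smooth curve over~$\Q$. If
$\pi^{-1}(O)$ has no $\Q_p$-point for some prime~$p$, then
$C(\Ad_\Q)^{\Br} = \emptyset$.
\end{lem}

\begin{proof}
For an elliptic curve with finite Tate--Shafarevich group, the projection of
$E(\Ad_\Q)^{\Br}$ to $\prod_p E(\Q_p)$ is the closure of~$E(\Q)$
\cite[Proposition~6.2.4]{Sk3}. So any $(P_v) \in C(\Ad_\Q)^{\Br}$ would
satisfy $\pi(P_p)=O$ for all~$p$.
\end{proof}

It is enough to find one curve for each $g$ and~$n$. Indeed, a curve
that works for a multiple of~$n$ also works for~$n$. By compactness,
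any finite collection of curves with empty Brauer--Manin set is obstructed
by $B_m$ for some multiple $m$ of~$n$, and the curve found for~$m$ is then a new one.

\subsection{Genus $2$}

Let $\ell = a^2+b^2$ be an odd prime, with $a$ odd. Let $C_\ell$ be the double
cover of~$E$ given by
\[ Y^2 = X^3-3, \qquad w^2 = 1521\,\ell\,(16X-23) - 121 a^2 . \]
As $X^3-3$ has no rational root, this cover has two branch points, and
$C_\ell$ has genus~$2$. The points above~$O$ are defined over $\Q(\sqrt{\ell})$
and are conjugate, so $C_\ell(\Ad_\Q)^{\Br} = \emptyset$ by Lemma~\ref{lem:E}.

\begin{thm}\label{thm:two}
For every~$n$ there is a number field~$K_n$ containing $\Q(i)$ with the following
property. If $\ell$ splits completely in~$K_n$, then $C_\ell$ has a rational
divisor of degree~$1$ and an everywhere locally soluble $n$-covering, and
$C_\ell(\Ad_\Q)^{B_n(C_\ell)} \neq \emptyset$.
\end{thm}

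We first put the $C_\ell$ into a good family. Let
\[ F_1 = 39^2(16X-23), \qquad F_0 = F_1 - 11^2, \qquad G = 78X^2-30X-119. \]
Expanding both sides shows that
\begin{equation}\label{eqn:id}
 4G^2 = (X^3-3)F_0 + 4(16X-23)^3 .
\end{equation}
Let $\cT$ be the complement of $1+t^2=0$ in $\PP^1_\Z$, and $T = \cT_\Q$.
Let $\cC$ be the double cover of $E \times T$ defined by
\[ w^2 = F_0 + t^2 F_1 = (1+t^2)F_1 - 121, \]
where the right-hand side is viewed as a section of $\OO(2O) \boxtimes \OO(2)$.
The fibre at $t=b/a$ is~$C_\ell$.

On every fibre the right-hand side has degree exactly~$1$ in~$X$. It is not
a square in $\Qbar(E)$, because no function on~$E$ has a single simple pole.
So the fibres are geometrically integral. The functions $F_0$ and~$F_1$ have simple
zeros on~$E$ and no zero in common, so the branch curve $t^2=-F_0/F_1$ is smooth.
Hence $\cC$ is a smooth surface, and every curve on it is a Cartier divisor.
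By~\eqref{eqn:id}, $\cC$ contains the closures $\Delta_3$ and~$\Delta_2$ of the curves
\[
 \Bigl\{ t = \frac{2(16X-23)}{39\,Y}, \quad w = \frac{2G}{Y} \Bigr\}
 \qquad\text{and}\qquad
 \Bigl\{ 16X = 23, \quad w = \frac{2G}{Y} \Bigr\} .
\]
These have degrees $3$ and~$2$ over~$T$, and we take
$\cZ = \OO(\Delta_3-\Delta_2)$.

The function $(16X-23)/Y$ has three simple zeros on~$E$, namely $O$ and the two points
with $16X=23$. So on the smooth fibre at $t=0$ the divisor $\Delta_3-\Delta_2$
is a single rational point above~$O$. Thus $t=0$ is special.

The point $t=b/a$ lies in $\cT(\Z_p)$ for all $p \ne \ell$. The next lemma takes care
of the prime~$\ell$.

\begin{lem}\label{lem:ell}
There is a number field~$K' \supset \Q(i)$, depending on~$n$, such that $b/a \in T_\ell$
for all but finitely many primes $\ell=a^2+b^2$ that split completely in~$K'$.
\end{lem}

\begin{proof}
Let $R$ be the strict henselization of $\Aff^1_\Q$ at the point $1+t^2=0$, and let $K$ be
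its field of fractions. Write $C$, $J$ and~$D$ for the fibres over~$K$.
At any affine point of $E(\Qbar)$ the value of $(1+t^2)F_1-121$ is a unit of~$R$,
hence a square. So $C(K) \neq \emptyset$.

The curve $C$ is a biquadratic cover of the $X$-line. Its three intermediate
quotients are a rational curve, $E$, and
\[ y^2 = (X^3-3)\bigl((1+t^2)F_1-121\bigr). \]
The right-hand side here, viewed as a binary quartic, reduces to
$-121(X^3-3Z^3)Z$, which is separable. So $J$ is isogenous to a product of two
elliptic curves with good reduction, and itself has good reduction over~$R$.
It follows that $J(K)$ is divisible, and so $D(K) \neq \emptyset$.

There is therefore an \'etale map $T' \to \Aff^1_\Q$, a closed point $\tau \in T'$ above
$1+t^2=0$, and a morphism $T' \setminus \{\tau\} \to \cD$ over~$T$. Let
$K'=\Q(\tau)$. We extend $T' \to \Aff^1$ to an \'etale map, and $\tau$ to an
integral point, away from finitely many primes. If $\ell$ is not one of these and
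splits completely in~$K'$, then both roots of $1+t^2$ in~$\F_\ell$ lift to $T'(\F_\ell)$.
Since $b/a$ reduces to one of them, it lifts to $T'(\Z_\ell)$ by Hensel's Lemma.
The resulting $\Q_\ell$-point is different from~$\tau$, and so gives a
$\Q_\ell$-point of~$D_{b/a}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $S_n$ be as in Theorem~\ref{thm:loc}. Since $t=0$ is special, there is an
integer $m$, divisible by all primes in~$S_n$, such that $m\Z_p \subset T_p$
for all these primes~$p$. We may suppose that $m$ is also divisible by~$4$ and by the
exceptional primes of Lemma~\ref{lem:ell}. Let $K_n$ be the compositum of $K'$, the field
$\Q(\zeta_m)$, and the ray class field of~$\Q(i)$ modulo~$m$.

Suppose that $\ell$ splits completely in~$K_n$. Then $\ell \nmid m$, and $\ell=a^2+b^2$
with $a+bi \equiv 1 \pmod m$. Let $t=b/a$. We have $t \in T_p$ for $p \in S_n$ by the
choice of~$m$, for $p=\ell$ by Lemma~\ref{lem:ell}, and for all other~$p$ by
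Theorem~\ref{thm:loc}(a). Finally, eliminating~$X$ gives an equation
$Y^2 = (\lambda w^2+\mu)^3-3$ for~$C_\ell$, with $\lambda>0$. The sextic has at most
two real roots, so $C_\ell(\R)$ is connected and Theorem~\ref{thm:loc}(c) applies.
Thus $D_t$ is everywhere locally soluble, and we conclude by Lemma~\ref{lem:Br}.
\end{proof}

\subsection{Genus at least $3$}

Here we use the description of line bundles on double covers by matrices,
as in~\cite{BNR}. Let $g \ge 3$, and put
\[ L = \OO\bigl((g-1)O\bigr), \qquad N = \OO\bigl((2-g)O\bigr). \]
Let $V$ be a vector bundle on~$E$ of rank~$2$ and degree $2-g$, and let
$\Phi : V \to V \otimes L$ have trace zero. Then $\Phi^2$ is multiplication by
$F = -\det\Phi \in H^0(L^2)$. The equation $w^2=F$ defines a double cover
$\pi : C_\Phi \to E$ of arithmetic genus~$g$, with
$\pi_*\OO = \OO \oplus L^{-1}$. Letting $w$ act by~$\Phi$, we can write
$V = \pi_* Z_\Phi$ for a sheaf $Z_\Phi$ on~$C_\Phi$.

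We call $\Phi$ \emph{admissible} if, over an algebraic closure, $\Phi$ vanishes at
no point of~$E$ and $F$ is not the square of a section of~$L$. Both conditions
are open, and both hold if $F$ has simple zeros. The second says that $C_\Phi$ is
geometrically integral. By the first, $\Phi$ has a cyclic vector at every point,
so $Z_\Phi$ is a line bundle. Its degree is~$1$, as
$\chi(Z_\Phi)=\chi(V)=2-g$. All this is valid over a base, so any family of admissible pairs
$(V,\Phi)$ gives a good family.

For $\xi \in H^1(N)$, let $0 \to N \to V_\xi \to \OO \to 0$ be the
corresponding extension.

\begin{lem}
There is a $\Q$-rational class $\xi$ such that $V_\xi$ is semistable.
\end{lem}

\begin{proof}
A destabilizing line subbundle of~$V_\xi$ has degree greater than $(2-g)/2$. It is
not contained in~$N$, so it is isomorphic to $\OO(-\Delta)$ for an effective
divisor~$\Delta$ of degree $d<(g-2)/2$, and $\xi$ is in the kernel of
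$H^1(N) \to H^1(N(\Delta))$. This kernel has dimension at most~$d$, and $\Delta$
depends on $d$ parameters. So such $\xi$ lie in a subvariety of dimension
at most $2d < g-2 = \dim H^1(N)$.
\end{proof}

We fix such a class and write $V=V_\xi$. Let $\End^0$ denote the endomorphisms of trace
zero, let $H = H^0(\End^0 V \otimes L)$, and let $T \subset H$ be the open
cone of admissible elements. The bundle $\End^0 V \otimes L$ is semistable of
rank~$3$ and slope $g-1 \ge 2$. It is therefore generated by its global
sections, and $\dim H = 3g-3$.

\begin{lem}\label{lem:codim}
The complement of~$T$ in~$H$ has codimension at least~$2$.
\end{lem}

\begin{proof}
Vanishing at a given point of~$E$ imposes three independent conditions
on~$\Phi$. So the $\Phi$ that vanish somewhere form a set of codimension at least~$2$.

Next we bound the dimension~$\nu$ of the set where $F=0$. A non-zero $\Phi$ in
this set is given by its kernel, a line subbundle $M \subset V$, together with a
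non-zero map $V/M \to M \otimes L$. Let $e = \deg V - 2\deg M$. Then $e \ge 0$
and $e \equiv g \pmod 2$. The map is a section of a line bundle whose degree
$g-1-e$ is odd, hence positive, so it varies in a space of dimension $g-1-e$.
The subbundle varies in a scheme whose tangent space $\Hom(M,V/M)$ has dimension at most
$\max\{e,1\}$. Therefore $\nu \le g-1$ if $g$ is odd, and $\nu \le g$ if $g$ is even.

The map $\Phi \mapsto F$ is homogeneous, so all its fibres have dimension at
most~$\nu$. The squares in $H^0(L^2)$ form a set of dimension $g-1$. Its preimage thus
has codimension at least $2g-2-\nu$, which is at least~$2$ in both cases.
\end{proof}

\begin{lem}\label{lem:nonempty}
For every place~$v$, the set $T_v$ contains some~$\Phi$ with $C_\Phi$ smooth.
\end{lem}

\begin{proof}
The bundles $V_{s\xi}$ fit together to a bundle on $E \times \Aff^1$, where $s$ is
the coordinate on~$\Aff^1$. Each $\End^0 V_{s\xi} \otimes L$ has a filtration whose
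quotients are $N \otimes L$, $L$ and $N^{-1} \otimes L$. These have positive degrees
$1$, $g-1$ and $2g-3$, so $H^1$ vanishes. Hence the pairs $(s,\Phi)$ with
$\Phi \in H^0(\End^0 V_{s\xi} \otimes L)$ form a vector bundle over~$\Aff^1$. Let
$\tilde{T}$ be the open subset of its total space on which $F$ has simple zeros. It
carries a good family of smooth curves.

At $s=0$ the bundle is $N \oplus \OO$. Take $\Phi$ with zero diagonal, and with
off-diagonal entries in $H^0(\OO(O))$ and $H^0(\OO((2g-3)O))$ whose product
has simple zeros. This gives a point of $\tilde{T}(\Q)$. It is special, since
$H^0(Z_\Phi) = H^0(N \oplus \OO) \ne 0$ and $C_\Phi$ is smooth.
By Theorem~\ref{thm:loc}(b), $\tilde{T}_v$ contains a neighbourhood of this point,
and so contains a point with $s \neq 0$. But then $V_{s\xi} \cong V$ over~$\Q_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} for $g \ge 3$]
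Fix a basis of~$H$, and let $\cT$ be the complement in $\Aff^{3g-3}_\Z$ of the closure
of $H \setminus T$. Scaling $\Phi$ does not change the isomorphism class of
$(C_\Phi,Z_\Phi)$, so we may regard the $T_v$ as open subsets of
$\PP(H)(\Q_v)$.

Trivialize~$L$ at~$O$. The value $\Theta(\Phi)$ of~$F$ at~$O$ is a quadratic form
on~$H$, and it has rank~$3$ by global generation. So for a large prime $p \notin S_n$
it takes a non-square value on $\cT(\F_p)$. By Theorem~\ref{thm:loc}(a), and since
the smooth $C_\Phi$ are Zariski dense, the set
\[ \Omega_p = \{\Phi \in T_p : \text{$C_\Phi$ is smooth and $\Theta(\Phi)$
   is not a square in $\Q_p$}\} \]
is open and non-empty. For $v \ne p$ let $\Omega_v = T_v$, which is open and non-empty
by Lemma~\ref{lem:nonempty}.

Take any $\Phi_0 \in T(\Q)$. It lies in $\Omega_v$ for all but finitely many~$v$.
By weak approximation we can find $\Phi_1 \in T(\Q)$ that lies in~$\Omega_v$ for the
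remaining~$v$. By Lemma~\ref{lem:codim} we can also arrange that $\Phi_0$
and~$\Phi_1$ span a line $\Lambda \subset \PP(H)$ that is disjoint from $\PP(H \setminus T)$.
The two are then disjoint modulo almost all primes, so
$\Lambda(\Q_v) \subset \Omega_v$ for almost all~$v$ by Theorem~\ref{thm:loc}(a).
Moreover $\Lambda(\Q_v)$ meets $\Omega_v$ for every~$v$. Weak approximation
on~$\Lambda$ now gives a rational~$\Phi$ lying in every~$\Omega_v$.

The curve $C_\Phi$ is smooth of genus~$g$, and its $n$-covering is everywhere locally
soluble. Its fibre above~$O$ has no $\Q_p$-point. The theorem follows from
Lemmas \ref{lem:Br} and~\ref{lem:E}.
\end{proof}

%======================================================================

\section{A Pencil of Cubic Forms} \label{S:cubic}

We turn to Theorem~\ref{thm:B}, so $k$ is again any number field. In this section
we make the choices that are independent of $g$ and~$n$.
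For binary cubic forms $G_0$, $G_1$ with $\delta = \disc G_1 \ne 0$, we write
\[ \disc(G_0 - xG_1) = \delta f_0(x), \]
so that $f_0$ is a monic quartic.

\begin{lem}
There are $G_0$, $G_1$ over~$k$ such that $f_0$ is separable with Galois group
$\fA_4$ or~$\fS_4$.
\end{lem}

\begin{proof}
By Hilbert's Irreducibility Theorem it is enough to treat generic forms.
The roots of~$f_0$ are the critical values of $G_0/G_1 : \PP^1 \to \PP^1$. This map has
degree~$3$, so they correspond bijectively to the critical points, which are the zeros of
the Jacobian determinant of $G_0$ and~$G_1$. That determinant is a binary quartic which
depends linearly on $G_0 \wedge G_1$, and which is non-zero when $G_0 \wedge G_1$ is.
It therefore defines a finite map of degree~$2$ from the Pl\"ucker quadric in~$\PP^5$
onto the space $\PP^4$ of binary quartics. So for generic forms it is separable, and its
Galois group has index at most~$2$ in~$\fS_4$.
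\end{proof}

We fix such forms. Let $S$ be a finite set of places, containing the infinite places
and those above~$2$, such that $G_0$ and $G_1$ have coefficients in~$\OO_S$, and
$\delta$ and $\disc f_0$ are $S$-units. Let $M$ be the compositum of all extensions of~$k$
of degree at most~$3$ that are unramified outside~$S$. This is a finite Galois extension
of~$k$, and it contains $\sqrt{\delta}$.

\begin{lem}\label{lem:prime}
There is a prime $\fp \notin S$, with residue field $\F_q$, such that
\begin{enumerate}
\item[(i)] $\fp$ splits completely in~$M$, and $f_0$ has no root in~$\F_q$;
\item[(ii)] for some $x_1 \in \F_q$ and $\kappa \in \F_q^\times$, the form
 $G_0-x_1G_1$ is irreducible over~$\F_q$, and $\kappa(x-x_1)$ is a square in
 $\F_q[x]/(f_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\Gal(M/k)$ embeds in a power of~$\fS_3$, so it is supersoluble, whereas
$\fA_4$ and $\fS_4$ are not. The Galois group of~$f_0$ over~$M$ is therefore a non-trivial
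normal subgroup of $\fA_4$ or~$\fS_4$, and so contains a double transposition. By the
Chebotarev Density Theorem infinitely many primes satisfy~(i). We show that (ii) holds
for all but finitely many of them.

Let $W \subset \PP^3$ be the curve of those $\gamma \in k[x]/(f_0)$, taken up to scalars, for which
$\gamma^2$ is represented by a polynomial of degree at most~$1$. Taking the root of this
polynomial gives a map $W \to \PP^1$. Over $\bar{k}$ this is the cover obtained by
adjoining the square roots of $(x-\theta_i)/(x-\theta_4)$ for $i=1,2,3$, where the
$\theta_i$ are the roots of~$f_0$. So $W$ is geometrically irreducible and the map has
degree~$8$. Its fibre product $W'$ with $G_0/G_1 : \PP^1 \to \PP^1$ is geometrically
irreducible too, as $8$ and~$3$ are coprime. Thus $W$ and $W'$ both have $q+O(\sqrt{q})$
points over~$\F_q$.

Consider $\gamma \in W(\F_q)$ above a finite point~$x_1$, so that
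$\gamma^2=\kappa(x-x_1)$ with $\kappa \ne 0$. Taking norms shows that $f_0(x_1)$ is a
square. By~(i), $\delta f_0(x_1)$ is then a non-zero square, so $G_0-x_1G_1$ is either
irreducible or has three roots in $\PP^1(\F_q)$. If it always had three roots, we
would get $\#W'(\F_q) \ge 3(\#W(\F_q)-8)$, which is false for large~$q$.
\end{proof}

We fix $\fp$, and lift $x_1$ and $\kappa$ to~$\OO_\fp$. The following lemma
gives the descent obstruction.

\begin{lem}\label{lem:S3}
Let $f \in \OO_S[x]$ be separable of degree $2g+2$, with
$f \equiv f_0 \pmod{f_0^2}$. Suppose that the leading coefficient of~$f$ and the values
$f(a)$ for $a \in \F_q \setminus \{x_1\}$ are non-squares modulo~$\fp$. Then
$C : y^2=f(x)$ has an $\fS_3$-torsor with no everywhere locally soluble twist.
\end{lem}

\begin{proof}
The Galois closure of $G_0/G_1$ is an $\fS_3$-cover of the $x$-line, ramified only above
the roots of~$f_0$, and with ramification index~$2$ there. Since $C \to \PP^1$ is ramified
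at these roots, the normalized pull-back to~$C$ is an $\fS_3$-torsor. Its class at
$P \in C(k_v)$ is a cubic \'etale algebra over~$k_v$, which is a locally constant function
of~$P$. To compute it we may therefore suppose that $x=x(P)$ is finite and $f(x) \ne 0$.
It is then the algebra defined by $G_0-xG_1$.

We claim that this algebra is unramified if $v \notin S$. If $x$ is not integral, or if
$f_0(x)$ is a unit, then a scalar multiple of $G_0-xG_1$ is integral with unit discriminant,
and the claim is clear. In the remaining case $f(x)/f_0(x)$ is a unit, so $f_0(x)$ has even
valuation. Now $x$ reduces to a simple root of~$f_0$, and the zero form and the forms with a triple root
are singular points of the discriminant hypersurface. So the reduction of $G_0-xG_1$ has a
double root and a simple root. By Hensel's Lemma the form has a root over~$k_v$. Its
splitting field is then $k_v(\sqrt{\delta f_0(x)})$, which is unramified. This proves the claim.

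Every $P \in C(k_\fp)$ has $x(P) \equiv x_1 \pmod{\fp}$, so for $v=\fp$ the algebra is a field.
An everywhere locally soluble twist would thus give a cubic extension of~$k$, unramified
outside~$S$, in which $\fp$ is inert. This is impossible, as $\fp$ splits completely in~$M$.
\end{proof}

%======================================================================

\section{The Hyperelliptic Curves}

It remains to find curves as in Lemma~\ref{lem:S3} that have an everywhere locally soluble
$n$-covering.

\subsection{The family}

Let $p$ be the rational prime below~$\fp$. Choose a positive integer~$r$ such that $f_0 f_0'$ has no
zero in $(-\infty,-r]$ under any real embedding of~$k$. Define
\[ h = (x+r)^q + (p-1)(x+r), \qquad A = 1 + f_0^2 h, \qquad B = 1 + (x+r) f_0^2 h. \]
Then $h \equiv x^q-x \pmod{\fp}$. The polynomials $A$ and~$B$ are monic of degrees $e$ and
$e+1$, where $e=q+8$ is odd. Under a real embedding, $h$ is increasing and has the same
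sign as $x+r$. Hence $B$ has no real root. Also $A$ is positive on $[-r,\infty)$ and has positive
derivative on $(-\infty,-r]$, so it has exactly one real root, and this root is simple.

Let $g_0 = e(e+1)/2$ and suppose that $g \ge g_0$. Then $g \ge 3e$, and we can write
\[ 2g+1 = \alpha e + \beta(e+1) \]
with positive integers $\alpha$ and~$\beta$. Note that $\alpha$ is odd.
Let $\cT$ be the scheme of polynomials~$f$ of degree at most $2g+2$ satisfying
\[ f \equiv f_0 \pmod{f_0^2}, \qquad f \equiv 1 \pmod{AB}. \]
The two moduli are monic and generate the unit ideal, so $\cT$ is an affine space over~$\OO_S$.

Over $T=\cT_k$ we have the family $\cC$ of double covers $y^2=f(x)$ of~$\PP^1$, where $f$
is viewed as a binary form of degree $2g+2$. Every~$f$ has simple zeros at the roots of~$f_0$,
so the fibres are geometrically integral. These roots are the only zeros common to all~$f$,
so the general fibre is smooth by Bertini's Theorem. The subschemes
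\[ \Delta_A = \{A=0,\ y=1\}, \qquad \Delta_B = \{B=0,\ y=1\} \]
lie in the locus $y \ne 0$, where the double cover is \'etale. They are therefore relative
Cartier divisors. We obtain a good family by taking
\[ \cZ = \OO(g+1) \otimes \OO(-\alpha\Delta_A - \beta\Delta_B), \]
where $\OO(g+1)$ is pulled back from~$\PP^1$.

\subsection{Special members}

\begin{lem}\label{lem:special}
Let $\lambda \neq 0$ and $U$ be polynomials of degrees at most $1$ and $g+1$ over a field
$K \supset k$. Suppose that, as binary forms of these degrees, they have no common zero, and that
\[ U^2 \equiv \lambda + f_0 \pmod{f_0^2}, \qquad U \equiv 1 \pmod{AB}. \]
Then $f = U^2 - \lambda A^\alpha B^\beta$ is a special point of~$T(K)$.
\end{lem}

\begin{proof}
As $A \equiv B \equiv 1 \pmod{f_0^2}$, we have $f \in T(K)$. The zero scheme of the section
$y-U$ of $\OO(g+1)$ is given by $y=U$ and $\lambda A^\alpha B^\beta=0$. It lies in the
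locus $y \neq 0$, and so it is the divisor $P+\alpha\Delta_A+\beta\Delta_B$, where $P$ is a
smooth $K$-point above the zero of~$\lambda$.
\end{proof}

We apply this twice. First let $\lambda=1$. Choose a monic $U \in \OO_S[x]$ of degree $g+1$ with
$U \equiv 1+f_0/2 \pmod{f_0^2}$ and $U \equiv 1 \pmod{AB}$. This gives a special point
\[ f_* \in \cT(\OO_S). \]

\begin{lem}\label{lem:fp}
There is a special point $f_\fp \in \cT(\OO_\fp)$ such that the coefficient of $x^{2g+2}$
in~$f_\fp$ and the values $f_\fp(a)$ for $a \in \F_q \setminus \{x_1\}$ are non-squares
modulo~$\fp$.
\end{lem}

\begin{proof}
Let $\lambda=\kappa(x-x_1)$. By Lemma~\ref{lem:prime}, $\lambda$ is the square of a unit in
$\F_q[x]/(f_0)$. As $q$ is odd, Hensel's Lemma shows that $\lambda+f_0$ is a square in
$\OO_\fp[x]/(f_0^2)$.

The monic polynomials $f_0^2$, $AB$ and~$h$ are pairwise coprime modulo~$\fp$, and their product
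has degree $3e+1 \le g+1$. So we can find $U \in \OO_\fp[x]$ of degree at most $g+1$ satisfying
the congruences of Lemma~\ref{lem:special}, and we can still prescribe modulo~$\fp$ both its
values on~$\F_q$ and its coefficient $u$ of~$x^{g+1}$. Let
$f_\fp = U^2-\lambda A^\alpha B^\beta$. Its coefficient of $x^{2g+2}$ is $u^2-\kappa$, and
\[ f_\fp(a) = U(a)^2 - \kappa(a-x_1) \qquad \text{for $a \in \F_q$.} \]
For each $c \in \F_q^\times$ there is some $s \in \F_q$ such that $s^2-c$ is a non-square, because
the quadratic character of $s^2-c$ sums to~$-1$ over~$\F_q$. We choose $u$ and the values $U(a)$ for
$a \ne x_1$ accordingly. Finally we take $U(x_1)$ to be a unit, so that Lemma~\ref{lem:special} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Fix~$n$, and let $S_n$ be as in Theorem~\ref{thm:loc}. By strong approximation in the affine
space~$\cT$, we can choose $f \in \cT(\OO_S)$ as close as we like to~$f_\fp$ at~$\fp$, and
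to~$f_*$ at all finite places of~$S_n$ other than~$\fp$. We can also require $f$ to be separable
of degree $2g+2$, as this is an open and dense condition at~$\fp$. Let $C$ be the curve $y^2=f(x)$.
By Lemmas \ref{lem:S3} and~\ref{lem:fp}, $C$ has property~(i).

By parts (a) and~(b) of Theorem~\ref{thm:loc}, we have $f \in T_v$ for every finite place~$v$.
At complex places there is nothing to check. Let $v$ be real. The bundle $\OO(g+1)$ is
represented by the divisor $y=0$, which has no points or two points on each component of~$C(\R)$.
The divisor $\Delta_B$ has no real point, $\Delta_A$ has exactly one, and $\alpha$ is odd.
So $Z_f$ has odd degree on exactly one component, and $f \in T_v$ by Theorem~\ref{thm:loc}(c).
Thus the $n$-covering $D_f$ is everywhere locally soluble, and property~(ii) follows from
Lemma~\ref{lem:Br}. \qed

%======================================================================

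\begin{thebibliography}{99}

\bibitem{BNR} A.\ Beauville, M.\ S.\ Narasimhan and S.\ Ramanan,
{\em Spectral curves and the generalised theta divisor},
J.\ reine angew.\ Math.\ {\bf 398} (1989), 169--179.

\bibitem{Be} J.\ Berg, C.\ Pagano, B.\ Poonen, M.\ Stoll, N.\ Triantafillou,
B.\ Viray and I.\ Vogt,
{\em Brauer--Manin obstructions requiring arbitrarily many Brauer classes},
{\tt arXiv:2309.05931}.

\bibitem{Bh} M.\ Bhargava,
{\em Most hyperelliptic curves over $\Q$ have no rational points},
{\tt arXiv:1308.0395}.

\bibitem{BLR} S.\ Bosch, W.\ L\"utkebohmert and M.\ Raynaud,
{\em N\'eron Models}, Springer-Verlag, 1990.

\bibitem{BS1} N.\ Bruin and M.\ Stoll,
{\em Deciding existence of rational points on curves: an experiment},
Experiment.\ Math.\ {\bf 17} (2008), 181--189.

\bibitem{BS2} N.\ Bruin and M.\ Stoll,
{\em The Mordell--Weil sieve: proving non-existence of rational points on curves},
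LMS J.\ Comput.\ Math.\ {\bf 13} (2010), 272--306.

\bibitem{Cr} J.\ E.\ Cremona,
{\em Algorithms for Modular Elliptic Curves}, second edition,
Cambridge University Press, 1997.

\bibitem{CS} B.\ Creutz and D.\ N.\ Srivastava,
{\em Brauer--Manin obstructions on hyperelliptic curves},
{\tt arXiv:2112.00230}.

\bibitem{CV} B.\ Creutz and B.\ Viray,
{\em Degree and the Brauer--Manin obstruction}, with an appendix by A.\ N.\ Skorobogatov,
Algebra Number Theory {\bf 12} (2018), 2445--2470.

\bibitem{CVV} B.\ Creutz, B.\ Viray and J.\ F.\ Voloch,
{\em The $d$-primary Brauer--Manin obstruction for curves},
Res.\ Number Theory {\bf 4} (2018); {\tt arXiv:1711.00569}.

\bibitem{GH} B.\ H.\ Gross and J.\ Harris,
{\em Real algebraic curves},
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) {\bf 14} (1981), 157--182.

\bibitem{Ko} V.\ A.\ Kolyvagin,
{\em Euler systems}, in: The Grothendieck Festschrift, Vol.\ II,
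Birkh\"auser, 1990, 435--483.

\bibitem{LW} S.\ Lang and A.\ Weil,
{\em Number of points of varieties in finite fields},
Amer.\ J.\ Math.\ {\bf 76} (1954), 819--827.

\bibitem{Li} S.\ Lichtenbaum,
{\em Duality theorems for curves over $p$-adic fields},
Invent.\ Math.\ {\bf 7} (1969), 120--136.

\bibitem{Po1} B.\ Poonen,
{\em Heuristics for the Brauer--Manin obstruction for curves},
Experiment.\ Math.\ {\bf 15} (2006), 415--420.

\bibitem{Po2} B.\ Poonen,
{\em Curves over every global field violating the local-global principle},
J.\ Math.\ Sci.\ (N.Y.) {\bf 171} (2010), 782--785.

\bibitem{Sch} V.\ Scharaschkin,
{\em Local-global problems and the Brauer--Manin obstruction},
Ph.D.\ thesis, University of Michigan, 1999.

\bibitem{Sk1} A.\ N.\ Skorobogatov,
{\em On the fibration method for proving the Hasse principle and weak approximation},
in: S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989,
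Birkh\"auser, 1990, 205--219.

\bibitem{Sk2} A.\ N.\ Skorobogatov,
{\em Beyond the Manin obstruction},
Invent.\ Math.\ {\bf 135} (1999), 399--424.

\bibitem{Sk3} A.\ N.\ Skorobogatov,
{\em Torsors and Rational Points}, Cambridge University Press, 2001.

\bibitem{St} M.\ Stoll,
{\em Finite descent obstructions and rational points on curves},
Algebra Number Theory {\bf 1} (2007), 349--391.

\bibitem{Vi} B.\ Viray,
{\em Rational points on varieties and the Brauer--Manin obstruction},
{\tt arXiv:2303.17796}.

\end{thebibliography}
\end{document}
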